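\documentclass[aps,prb,reprint]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Win}{\mathcal{W}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Location of the mobility edges around an inverted quantum many-body scar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerics on small mirror-symmetric disordered chains suggest that the rainbow eigenstate is surrounded by a band of highly entangled states bounded by mobility edges. We prove this in the thermodynamic limit and locate the edges. The result covers every rainbow chain of $2N$ spins whose halves have sufficiently localized l-bits, after adding a random perturbation that preserves the rainbow state and can be arbitrarily weak and decay at an arbitrarily high exponential rate. The edges lie at distance $2^{-N}$ from the rainbow energy, up to a correction to the exponent of the order of the localization length. Typical eigenstates obey an area law outside the edges and a volume law inside. In a narrower window, which still holds exponentially many eigenstates, every one obeys a volume law. We also find $4^{(1-\epsilon)N}$ volume-law eigenstates spread over the whole spectrum, with $\epsilon$ of the order of the localization length. For the strictly finite-range XYZ chain, with only the anisotropy of the central bond randomized, the entropy lower bounds hold with $N/\ln N$ in place of $N$. The most entangled states tolerate only exponentially weak symmetry-breaking disorder.
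\end{abstract}

\maketitle

Highly excited eigenstates of a generic interacting system are expected to be thermal and to have volume-law entanglement. Strong disorder in one dimension can replace this by an area law. The phenomenon is known as many-body localization (MBL) and is described by quasilocal conserved spins, or l-bits \cite{Serbyn,Huse}. An inverted quantum many-body scar is a highly entangled eigenstate inside such a localized spectrum.

Srivatsa, Yarloo, Moessner and Nielsen \cite{Source} obtained an inverted scar by putting mirror-symmetric disorder into the rainbow Hamiltonian of Ref.~\cite{Langlett}. Diagonalizing chains of up to 16 spins, they found a narrow band of highly entangled states around the rainbow state and interpreted its boundaries as mobility edges. They conjectured that the edges survive the thermodynamic limit if MBL does.

Further inverted scars have been constructed, with numerical evidence for the localized background \cite{Chen,Iversen}, and resonances between mirror-related spins were studied in Refs.~\cite{Iadecola,Li}. The closest analytical work is that of Tu, Li and Das Sarma \cite{Tu}. They solve a chain with a hierarchy of approximate mirror centers, taking the couplings at successive levels sufficiently small, and find inverted scars and a finite-temperature mobility edge. They also describe how an asymmetric spin configuration freezes mirror resonances, which is the mechanism behind our area law. A mobility edge has been proved for a model without geometric locality \cite{Yin}. To our knowledge, the fate of the rainbow band itself has remained open.

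Here we prove the conjecture of Ref.~\cite{Source} for generic rainbow chains with strongly localized halves. The edges lie at distance about $2^{-N}$ from the rainbow energy (Theorems~\ref{thm:area} and \ref{thm:volume}). The reason is that the $4^N$ ordinary levels compete with nearly $2^N$ states that accumulate at that energy. The edges turn out to separate only typical states, because exponentially many volume-law states also occur far from the band. The couplings do not scale with $N$, and the half chain need not be solvable.

Two qualifications apply. First, localization of the isolated half chain is our hypothesis. It holds outright in the examples given below, and it follows for a broad class of disordered chains from the standard assumption of limited level attraction \cite{Imbrie,DHH,Borgnia}. Second, ``generic'' refers to a weak perturbation with exponentially decaying tails. Without the tails we still obtain the highly entangled states, with entropy at least of order $N/\ln N$ (Theorem~\ref{thm:local}).

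\textit{Model}---We label the spins of the left half by their distance $r=1,\dots,N$ from the center, and write $r'$ for the mirror site of $r$. For an operator $O$ on the left half, $\bar O$ is its complex conjugate in the $\sigma^z$ basis, moved to the mirror sites. The rainbow Hamiltonian is
\begin{equation}\label{H0}
H_0=K-\bar K+V_{\rm int},\qquad K=\sum_{i=1}^N K_i .
\end{equation}
Each $K_i$ acts on a bounded number of consecutive sites starting at $i$, and $\|K_i\|\le\kappa$. The junction $V_{\rm int}$ is any Hermitian operator on sites $1,1'$ that annihilates $|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle$. In Ref.~\cite{Source} it is a multiple of $\vec\sigma_1\cdot\vec\sigma_{1'}-1$, after a shift that puts the rainbow energy at zero.

We identify the state $\sum M_{ab}|a\rangle|b\rangle$ with the matrix $M$, equipped with the Hilbert--Schmidt norm $\|M\|_2$. Then $O$ acts as $M\mapsto OM$ and $\bar O$ as $M\mapsto MO^\dagger$, so $K-\bar K$ acts as the commutator with $K$. The rainbow state is $M\propto 1$. The projector onto the Bell state of the pair $r,r'$ and its complement are
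\begin{equation}
\Pi_r=\tfrac14\Big(1+\sum_a\sigma_r^a\bar\sigma_r^a\Big),\qquad P_r=1-\Pi_r .
\end{equation}

We assume that $K$ has l-bits. This means that there are Pauli operators $\tau_j^b=U\sigma_j^bU^\dagger$, with $U$ unitary, such that $K$ is a function of the $\tau_j\equiv\tau_j^z$ and
\begin{equation}\label{L}
\|[\sigma_i^a,\tau_j^b]\|\le A\,e^{\min(i,j)-\alpha|i-j|},\qquad \alpha\ge20 .
\end{equation}
Here $1/\alpha$ is the localization length. The growing factor $e^{\min(i,j)}$ leaves room for rare resonant regions.

Condition \eqref{L} holds for every $\alpha$ if $K$ is a classical Ising chain conjugated by a circuit of fixed depth. It also follows from Theorem~1 and Corollary~1 of Ref.~\cite{DHH}. These concern $K=\sum h_i\sigma_i^z+\sum_I\gamma^{|I|}\xi_IW_I$, where the $W_I$ are fixed Hermitian operators of norm at most one on intervals $I$, and $h_i,\xi_I$ are independent and uniform on $[0,1]$. They assume limited level attraction: the smallest level spacing of a subchain of length $\ell$ is below $\varepsilon$ with probability at most $\mathrm{const}^\ell\varepsilon^\nu$, for some $\nu>0$. For small $\gamma$ they give a random set $\mathcal R$ and expansions $\tau_j^b=\sum_{J\ni j}O_J$ over intervals, with
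\begin{equation*}
\sum_J\gamma^{-c_0|J\setminus(\mathcal R\cup\{j\})|}\|O_J\|\le C_0 .
\end{equation*}
The set $\mathcal R$ covers at least half of a given interval of length $\ell$ with probability at most $\gamma^{c_1\ell^\beta}$. The positive constants do not depend on $\gamma$ or $N$.

To deduce \eqref{L}, put $\alpha=\frac12c_0\ln(1/\gamma)$ and $A=2\max(C_0,e^{\alpha\ell_0})$. The bound is trivial unless $\ell=|i-j|\ge\ell_0$ and $\min(i,j)\le\alpha\ell$. For the remaining pairs it holds whenever $\mathcal R$ covers less than half of the $\ell$ sites from $j$ (excluded) to $i$. The total failure probability is at most $\sum_{\ell\ge\ell_0}2\alpha\ell\,\gamma^{c_1\ell^\beta}$, which is small for large $\ell_0$, uniformly in $N$. This class contains the half chain of Ref.~\cite{Source} with random coupling amplitudes.

Now fix $K$, any strength $\eta\in(0,1]$ and any decay rate $\mu\ge\alpha+2$. The generic rainbow chain is
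\begin{align}
H&=(K+G)-(\bar K+\bar G)+V,\label{H}\\
V&=V_{\rm int}+\sum_r\lambda_rP_r,\quad
G=\sum_jg_j\tau_j+\sum_{i<j}g_{ij}\tau_i\tau_j .\nonumber
\end{align}
The coefficients are independent. The $g_j$ are centered Gaussians of variance $\eta^2$, while $g_{ij}$ and $\lambda_r$ are uniform on $|g_{ij}|\le\eta e^{-\mu(j-i)}$ and $|\lambda_r|\le\eta e^{-\mu r}$. The rainbow state remains an exact eigenstate with energy zero.

Let $\psi_n$ be any orthonormal eigenbasis of $H$, with ordered energies $E_n$ and half-chain von Neumann entropies $S_n$. We write
\begin{equation}
\Win(a)=\{n:|E_n|\le e^{-aN}\}.
\end{equation}
Expectations $\Ex$ and probabilities refer to the perturbation, and ``with high probability'' means with probability tending to one as $N\to\infty$. The constants $C,c>0$ may depend on all fixed parameters, but not on $N$.

We need two tools. The first is a truncation of the junction. Let $T_s$ average an operator over conjugation by the Pauli groups of all l-bits $j>s$, on both halves. Averaging over l-bit $j$ alone changes $O$ by at most $\max_b\|[O,\tau_j^b]\|$, so \eqref{L} gives
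\begin{equation}\label{twirl}
\|\sigma_r^a-T_s\sigma_r^a\|\le Ce^{(\alpha+1)r-\alpha s}\qquad(r\le s).
\end{equation}
We sum this against $|\lambda_r|$, use $\mu\ge\alpha+2$, and bound the terms with $r>s$ by their norms. For $V_s=T_sV$ this yields
\begin{equation}\label{trunc}
\|V-V_s\|\le Ce^{-\alpha s}.
\end{equation}
Let $H_s$ be $H$ with $V$ replaced by $V_s$. It conserves $\tau_j$ and $\bar\tau_j$ for $j>s$, and $H_N=H$.

The second tool concerns level velocities. For Hermitian $D\times D$ matrices $X$ and $B$, let $E_n(x)$ be the ordered eigenvalues of $X+xB$, and put $v_n=E_n'(x)$. By analytic perturbation theory \cite{Kato}, for almost every $x$ we have $v_n=\langle\psi|B|\psi\rangle$ for \emph{every} unit eigenvector $\psi$ with eigenvalue $E_n(x)$. Almost surely, therefore, the expectation values used below do not depend on the choice of eigenbasis.

\begin{lemma}\label{lem:vel}
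Let $x$ be random with density at most $\rho$.

(a) If $B\ge0$ and $\Sigma$ is a fixed set of energies of measure $|\Sigma|$, then $\Ex\sum_{n:E_n\in\Sigma}v_n\le\rho D|\Sigma|$.

(b) If $\|B\|\le2$ and $\tilde v_n$ are the velocities of $X+W+xB$ for a fixed Hermitian $W$, then $\Ex|v_n-\tilde v_n|\le16D\sqrt{\rho\|W\|}$.
\end{lemma}

\begin{proof}
(a) Each $E_n$ is nondecreasing and Lipschitz, so $\int1_\Sigma(E_n)E_n'\,dx\le|\Sigma|$. This is Wegner's argument \cite{Wegner}.

(b) We use the familiar fact that nearby concave functions have nearby derivatives. The sum $F=E_1+\dots+E_n$ is the minimum of $\Tr Q(X+xB)$ over projectors $Q$ of rank $n$. Hence it is concave and $|F'|\le2n$. The corresponding sum $\tilde F$ obeys $|F-\tilde F|\le n\|W\|$. For $t>0$ the difference quotient of $F$ on $[x,x+t]$ lies between $F'(x+t)$ and $F'(x)$, so
\begin{multline*}
|F'(x)-\tilde F'(x)|\le\frac{2n\|W\|}{t}+[F'(x)-F'(x+t)]\\
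+[\tilde F'(x)-\tilde F'(x+t)].
\end{multline*}
Each bracket is nonnegative and has integral at most $4nt$. Thus $\Ex|F'-\tilde F'|\le2n\|W\|/t+8n\rho t$, which equals $8n\sqrt{\rho\|W\|}$ at $t=\sqrt{\|W\|/4\rho}$. Finally, $E_n$ is the difference of two such sums.
\end{proof}

\textit{Many-body localization}---Localization of the halves does not immediately imply localization of the joined chain. If $\tau_r=\bar\tau_r$, flipping both l-bits costs no field energy. We show that interactions nevertheless restore the area law, even exponentially close to the rainbow energy.

\begin{theorem}\label{thm:area}
(a) $\Ex\,4^{-N}\sum_nS_n\le C$. For each integer $R\ge0$, the expected fraction of eigenstates with $S_n>R\ln2+1$ is at most $C2^{-R/(2\mu)}$.

(b) Let $0\le a<a_-=(1-7/\alpha)\ln2$. With high probability $|\Win(a)|\ge c\,4^Ne^{-aN}/\sqrt N$. If $R_N\to\infty$, however slowly, the fraction of states in $\Win(a)$ with $S_n>R_N$ tends to zero in probability.
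\end{theorem}

As in the proof of localization for the quantum sun model \cite{Sun}, we add the tails of the junction one scale at a time. We track level velocities rather than eigenvectors, which avoids any estimate of level spacings.

\begin{proof}[Proof of (a)]
The couplings $g_r$ and $g_{jr}$ multiply
\begin{equation*}
B_r=\tau_r-\bar\tau_r,\qquad B_{jr}=\tau_j\tau_r-\bar\tau_j\bar\tau_r .
\end{equation*}
Let $\ell_r=\lfloor r/\mu\rfloor$. For $r-\ell_r\le j<r$, the densities of $g_r$, $g_j$ and $g_{jr}$ are at most $e^r/\eta$. For a state $\psi$, define $d_r(\psi)\in[0,2]$ as the smallest of the numbers
\begin{equation*}
2-|\langle B_r\rangle|,\qquad 4-|\langle B_j\rangle|-|\langle B_{jr}\rangle|\quad(r-\ell_r\le j<r).
\end{equation*}

Let $p(O)$ be the probability of the less likely outcome of a $\pm1$-valued observable $O$. Then $2p(\tau_j)\le2-|\langle B_j\rangle|$ and $2p(\tau_j\tau_r)\le2-|\langle B_{jr}\rangle|$. Since $p(\tau_r)\le p(\tau_j)+p(\tau_j\tau_r)$, we get $p(\tau_r)\le d_r/2$. The entanglement entropy is at most the sum of the Shannon entropies of the $\tau_r$, and the binary entropy of $p$ is at most $2\sqrt p$. Therefore
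\begin{equation}\label{Sbound}
S(\psi)\le R\ln2+Y_R(\psi),\qquad Y_R=\sum_{r>R}\sqrt{2d_r}.
\end{equation}

Let $D_r(s)$ be the expectation of the mean of $d_r$ over an eigenbasis of $H_s$. For $s\le\lfloor r/2\rfloor$, all l-bits that enter $d_r$ are conserved. In their joint eigenstates $d_r=0$ as soon as $\tau_j\ne\bar\tau_j$ for one $j\in[r-\ell_r,r]$. Indeed, either $B_r=\pm2$, or $\tau_r=\bar\tau_r$ and $|B_j|=|B_{jr}|=2$. Hence $D_r(s)\le2^{-\ell_r}$ for these $s$.

For $s\ge\lfloor r/2\rfloor$, we compare $H_s$ with $H_{s+1}$. Fixing the l-bits beyond $s+1$ splits both into blocks of dimension $4^{s+1}$, which the operators $B$ preserve. We apply Lemma~\ref{lem:vel}(b) in each block to each of the $2\ell_r+1$ couplings, conditioning on all the others. By \eqref{trunc},
\begin{equation*}
|D_r(s+1)-D_r(s)|\le Cr\,4^se^{(r-\alpha s)/2}\le Cr\,e^{-7s},
\end{equation*}
where we used $r\le2s+1$ and $\alpha\ge20$. Summing over $s$ gives $D_r(s)\le C2^{-r/\mu}$ for all $s\le N$. By Jensen's inequality, the eigenbasis of every $H_s$ obeys
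\begin{equation}\label{Ybound}
\Ex\,4^{-N}\sum_{\psi}Y_R(\psi)\le C2^{-R/(2\mu)} .
\end{equation}
Taking $s=N$ and using \eqref{Sbound} and Markov's inequality proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
Put $w=e^{-aN}$, $s=\lceil7N/\alpha\rceil$ and $L=N-s$. The ordered eigenvalues of $H$ and $H_s$ differ by at most $Ce^{-7N}\le w/2$. We apply Lemma~\ref{lem:vel}(b) in the full Hilbert space. The differences between the velocities of $H$ and $H_s$, summed in absolute value over all levels and all couplings used above, have expectation at most $CN^216^Ne^{-3N}$. With high probability their sum is thus below $e^{-N/10}$. Then $Y_R$ differs by $o(1)$ between corresponding eigenstates, uniformly in $n$. It suffices to count eigenstates of $H_s$.

Condition on all couplings except the $g_j$ with $j>s$. The operators $B_j$ with $j>s$ are conserved by $H_s$, so we can choose an eigenbasis $\phi_\nu$ independent of these $g_j$. Its energies are
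\begin{equation*}
\mathcal E_\nu=e_\nu+\sum_{j>s}g_jb_{\nu j},\qquad b_{\nu j}\in\{0,\pm2\}.
\end{equation*}
Let $q_\nu$ be the number of nonzero entries of the vector $b_\nu$. Then $\mathcal E_\nu$ is Gaussian with variance $4\eta^2q_\nu$. Exactly $2^{N+s}$ states have $q_\nu=0$. By Hoeffding's inequality, a fraction at most $e^{-L/8}$ have $q_\nu<L/4$.

The probability that $|\mathcal E_\nu|\le2w$ is at most $Cw/\sqrt{q_\nu}$. By \eqref{Ybound}, the expected number of states with $|\mathcal E_\nu|\le2w$ and $Y_R(\phi_\nu)>1$ is therefore at most
\begin{equation}\label{upper}
C\frac{w4^N}{\sqrt N}\,2^{-R/(2\mu)}+Cw4^Ne^{-L/8}+2^{N+s}.
\end{equation}
For $a<a_-$ and $R\to\infty$, this is $o(w4^N/\sqrt N)$.

It remains to bound the total number of states in the window from below. The variance of $K$ at infinite temperature is $O(N)$. With high probability the same holds for the part of $G$ on which we conditioned. Thus $4^{-N}\sum_\nu e_\nu^2\le CN$, and at least half of all states satisfy $|e_\nu|\le C\sqrt N$ and $q_\nu\ge L/4$. Let $Z$ count those among them with $|\mathcal E_\nu|\le w/2$. Conditionally, $\Ex Z\ge cw4^N/\sqrt N$.

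To estimate $\Ex Z^2$, we sort pairs of these states by the correlation coefficient $\varrho$ of their energies, which is the cosine of the angle between their vectors $b$ and $\tilde b$.

(i) If $|\varrho|\le N^{-1/4}$, the joint Gaussian density on the window is $1+o(1)$ times the product of the marginals, because the standardized arguments are bounded. These pairs contribute at most $(1+o(1))(\Ex Z)^2$.

(ii) Suppose $N^{-1/4}<|\varrho|<1$. For a uniformly random pair, $b\cdot\tilde b/4$ is a sum of $L$ independent centered variables bounded by one. By Hoeffding's inequality there are at most $2\cdot16^Ne^{-c\sqrt N}$ pairs of this type. The vectors $b,\tilde b$ have integer entries and are not parallel, so the covariance determinant is at least $\eta^4$. Each pair contributes at most $Cw^2$, and the total is $o((\Ex Z)^2)$.

(iii) If $|\varrho|=1$, then $\tilde b=\pm b$. There are at most $2\cdot6^L16^s$ such pairs, each contributing at most $Cw$. Relative to $(\Ex Z)^2$, their total is at most $CN(3/8)^L/w$. This tends to zero because $\ln(8/3)>\ln2$.

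Chebyshev's inequality gives $|\Win(a)|\ge Z\ge cw4^N/\sqrt N$ with high probability. Combining this with \eqref{Sbound} and \eqref{upper} for $R=\lfloor R_N\rfloor-2$ proves (b).
\end{proof}

\textit{Highly entangled states}---Closer to the rainbow energy, the area law gives way to a volume law. We measure entropies in units of
\begin{equation}
\Theta=\frac{N\ln2}{\mu+3}.
\end{equation}

\begin{theorem}\label{thm:volume}
Let $a_+=\ln2/(1-\alpha^{-1}\ln2)$. Each of the following holds with high probability.

(a) For fixed $a_+<a<\alpha$, we have $|\Win(a)|\ge c\,2^{(1-a/\alpha)N}$. All but an exponentially small fraction of these states have $S_n\ge[a-(1+a/\alpha)\ln2]\,\Theta$.

(b) For fixed $\ln4<a<\alpha$, every state in $\Win(a)$ has $S_n\ge(a-\ln4)\,\Theta$.

(c) At least $4^{(1-16/\alpha)N}$ eigenstates have $S_n\ge\Theta$. Every eigenvalue of $H$ lies within $100(\kappa+\eta)N/\alpha$ of the energy of one of them.
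\end{theorem}

Both $a_-$ and $a_+$ equal $\ln2+O(1/\alpha)$. Theorems~\ref{thm:area}(b) and \ref{thm:volume}(a) therefore place the two mobility edges at
\begin{equation}\label{edge}
E=\pm\,2^{-N[1+O(1/\alpha)]}.
\end{equation}
For a random-field chain the bandwidth is of order $\kappa N$. Part (c) then says that volume-law states occur at all energy densities, to a relative resolution $O(1/\alpha)$. Reference~\cite{Source} fitted the number of states with $S_n>fN$ by an exponential. For small $f>0$, part (c) and Theorem~\ref{thm:area}(a) confine its base to the interval $[4^{1-16/\alpha},4)$.

The proof rests on a simple observation. An eigenstate without Bell pairs near the center has an energy that moves when the $\lambda_r$ are varied. Such a state is unlikely to be found in a very small set of energies.

\begin{proof}
\emph{Step 1: Bell pairs.} Let $u_m(\psi)=\|(1-\Pi_1\cdots\Pi_m)\psi\|$. All Schmidt coefficients of $\Pi_1\cdots\Pi_m\psi$ are at most $2^{-m/2}$. Those of $\psi$ are thus at most $2^{-m/2}+u_m$, and
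\begin{equation}\label{core}
u_m^2\le2^{-m}\quad\Longrightarrow\quad S\ge(m-2)\ln2 .
\end{equation}

Let $\Sigma$ be a set of energies that does not depend on the $\lambda_r$. We have $u_m^2\le\sum_{r\le m}\langle P_r\rangle$, and $\langle P_r\rangle$ is the velocity with respect to $\lambda_r$. By Lemma~\ref{lem:vel}(a), the expected number of states with energy in $\Sigma$ and $u_m^2>2^{-m}$ is at most $C2^me^{\mu m}4^N|\Sigma|$. Fix $0<\Gamma<\alpha$ and take $m=\lfloor\Gamma N/(\mu+2)\rfloor$. For large $N$ we obtain
\begin{equation}\label{bad}
\Ex\,\#\{n:E_n\in\Sigma,\ S_n<\Gamma\Theta\}\le Ce^{\Gamma'N}4^N|\Sigma|
\end{equation}
with a constant $\Gamma'<\Gamma$. Choosing $\Sigma=[-e^{-aN},e^{-aN}]$ and $\Gamma=a-\ln4$ proves (b).

\emph{Step 2: the band.} Suppose that $M$ acts as the identity on the first $k$ l-bits. It then commutes with $T_k\sigma_r^a$. Since $\|P_rM\|_2\le\max_a\|[\sigma_r^a,M]\|_2$ and $V_{\rm int}=V_{\rm int}P_1$, the estimate \eqref{twirl} gives
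\begin{equation}\label{slow}
\|VM\|_2\le Ce^{-\alpha k}\|M\|_2 ,
\end{equation}
where $P_r$ and $V$ act on $M$ as a state.

The functions of $\tau_{k+1},\dots,\tau_N$ form a space of such matrices of dimension $2^{N-k}$, and they commute with $K+G$. For a suitable $k=aN/\alpha+O(1)$ they obey $\|HM\|_2\le e^{-aN}\|M\|_2$. The min-max principle for $H^2$ gives $|\Win(a)|\ge2^{N-k}$. For $\Gamma=a-(1+a/\alpha)\ln2$, which is positive when $a>a_+$, the right side of \eqref{bad} equals $Ce^{-(\Gamma-\Gamma')N}2^{(1-a/\alpha)N}$. Markov's inequality proves (a).

\emph{Step 3: other energies.} Take $k=\lceil5N/\alpha\rceil$. For two configurations $z,\tilde z$ of the l-bits beyond $3k$, define in the l-bit basis
\begin{equation*}
M_{z\tilde z}=2^{-k/2}\sum_{x}|x,+,z\rangle\langle x,+,\tilde z| .
\end{equation*}
Here $x$ runs over the configurations of the first $k$ l-bits, and the next $2k$ l-bits all equal $+1$. These are $4^{N-3k}$ orthonormal states, and they obey \eqref{slow}.

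Let $\Lambda(t)=\sum_i\langle t|K_i|t\rangle+\langle t|G|t\rangle$ be the eigenvalue of $K+G$ in configuration $t$. The commutator with $K+G$ multiplies term $x$ of $M_{z\tilde z}$ by $\Lambda(x,+,z)-\Lambda(x,+,\tilde z)$. We show that this hardly depends on $x$. By \eqref{L}, flipping l-bit $j$ changes $\langle t|K_i|t\rangle$ by at most
\begin{equation}\label{flip}
\|[K_i,\tau_j^x]\|\le Ce^{(3-\alpha)k}\le Ce^{-4N}
\end{equation}
whenever $|i-j|\ge k$ and $\min(i,j)\le3k$. Up to such errors, the terms with $i\le2k$ cancel in the difference, and those with $i>2k$ are independent of $x$. In $G$, only the couplings $g_{ij}$ with $i\le k$ and $j>3k$ make the difference depend on $x$, and they are smaller than $e^{-2\mu k}$. With $e_{z\tilde z}=\Lambda(+,+,z)-\Lambda(+,+,\tilde z)$, we obtain
\begin{equation*}
\|(H-e_{z\tilde z})M_{z\tilde z}\|_2\le\varepsilon:=CN^2e^{-4N}.
\end{equation*}

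Let $\Sigma$ be the union of the intervals $[e_{z\tilde z}-2\varepsilon,e_{z\tilde z}+2\varepsilon]$. Each interval contains an eigenvalue of $H$, and each $M_{z\tilde z}$ has spectral weight at least $3/4$ in $\Sigma$. Hence $\Sigma$ contains at least $\frac34\,4^{N-3k}$ eigenvalues, which exceeds $4^{(1-16/\alpha)N}$ for large $N$. The set $\Sigma$ does not depend on the $\lambda_r$, and $|\Sigma|\le4\varepsilon\,4^N$. For $\Gamma=1$, the right side of \eqref{bad} is at most $CN^216^Ne^{-3N}\to0$. With high probability, every state with energy in $\Sigma$ thus has $S_n\ge\Theta$.

Finally, each eigenvalue of $H$ lies within $\|V\|\le C$ of some $\Lambda(t)-\Lambda(\tilde t)$. Set the first $3k$ l-bits of $t$ to $+1$. This changes the terms with $i\le4k$ by at most $8\kappa k$ in total, and the other terms by $o(1)$ because of \eqref{flip}. With high probability it changes $G$ by at most $6\eta k$, by the law of large numbers. Doing the same for $\tilde t$ shows that each eigenvalue lies within $(16\kappa+12\eta)k+C$ of some $e_{z\tilde z}$, which completes (c).
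\end{proof}

The argument for \eqref{core} gives $S\ge(m'-2)\ln2$ for any bipartition that separates $m'$ of the first $m$ mirror pairs. Like the rainbow state, these eigenstates therefore obey a volume law for almost all bipartitions. The value $\ln4$ in part (b) matches the threshold $4^{-N}$ for the slowest relaxation rate in studies of avalanches \cite{Morningstar,Sels}.

We now remove the tails of the perturbation. Consider the half chain of Ref.~\cite{Source}, allowing bounded site-dependent coefficients:
\begin{equation}\label{XYZ}
K=\sum_{i,a}\big(J_i^a\sigma_i^a\sigma_{i+1}^a+h_i^a\sigma_i^a\big)+\sum_iJ_i^p\sigma_i^z\sigma_{i+2}^z .
\end{equation}
We require $|J_i^x|,|J_i^y|\ge N^{-2}$. This holds for constant nonzero couplings, and with high probability for random couplings of bounded density. The only perturbation we keep is $\lambda_1P_1$, which changes the anisotropy of the central bond.

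\begin{theorem}\label{thm:local}
Let $K$ have the form \eqref{XYZ} and satisfy \eqref{L}. Then Theorem~\ref{thm:volume} holds for the finite-range Hamiltonian $H=H_0+\lambda_1P_1$, with $\Theta=N/(10\ln N)$. Part (b) holds even without \eqref{L}.
\end{theorem}

The idea is that the eigenvalue equation propagates a Bell pair outward from the junction. It is a quantitative counterpart of the site-by-site arguments used in boundary control of spin chains \cite{Burgarth}.

\begin{proof}
Steps 2 and 3 above remain valid when $G=0$ and $\lambda_r=0$ for $r>1$. We only need to rederive \eqref{bad}.

Let $H\psi=E\psi$ and $Q=1-\Pi_1\cdots\Pi_j$. The state $\phi=(1-Q)\psi$ corresponds to a matrix $1\otimes M$, with $M$ acting on sites beyond $j$. The junction annihilates $\phi$. The only terms of $[K,1\otimes M]$ that contain $\sigma_j^x$ or $\sigma_j^y$ are
\begin{equation*}
J_j^x\,\sigma_j^x\otimes[\sigma_{j+1}^x,M]+J_j^y\,\sigma_j^y\otimes[\sigma_{j+1}^y,M].
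\end{equation*}
They lie in the range of $Q$ and are orthogonal to each other and to all other terms. Each nonidentity Pauli matrix on site $j+1$ anticommutes with $\sigma^x_{j+1}$ or $\sigma^y_{j+1}$. Hence
\begin{equation*}
\|QH\phi\|\ge2N^{-2}\|P_{j+1}\phi\| .
\end{equation*}
The eigenvalue equation gives $QH\phi=-Q(H-E)Q\psi$, which has norm at most $2\|H\|u_j$. Therefore
\begin{equation*}
u_{j+1}\le u_j+\|P_{j+1}\phi\|\le(1+N^2\|H\|)\,u_j\le CN^3u_j .
\end{equation*}

It follows that $u_m^2>2^{-m}$ forces $\langle P_1\rangle=u_1^2>(CN^6)^{-m}$. By Lemma~\ref{lem:vel}(a) for $\lambda_1$, the expected number of such states with energy in $\Sigma$ is at most $C(CN^6)^m4^N|\Sigma|$. Take $m=\lfloor\Gamma N/(6.5\ln N)\rfloor$. For large $N$, this and \eqref{core} give \eqref{bad} with $\Gamma'=0.95\,\Gamma$. We have not used \eqref{L} here, so part (b) does not require it.
\end{proof}

\textit{Sensitivity to symmetry breaking}---At $N=6$, Ref.~\cite{Source} found that the band disappears once asymmetric disorder reaches about $0.3\%$ of the symmetric disorder. For the most entangled states of the chain \eqref{H} and asymmetric l-bit fields, the tolerance is exponentially small in $N$.

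\begin{theorem}\label{thm:break}
(a) Theorem~\ref{thm:volume} remains true if any fixed Hermitian operator $W$ with $\|W\|\le e^{-\alpha N}$ is added to \eqref{H}.

(b) Add instead $\sum_j\chi_j\bar\tau_j$, with independent $\chi_j$ uniform on $[-\delta_p,\delta_p]$ and $0<\delta_p\le1$. With high probability, every eigenstate has
\begin{equation}\label{cap}
S_n\le\frac{6N+\ln(1/\delta_p)}{\alpha}.
\end{equation}
\end{theorem}

\begin{proof}
(a) The bound \eqref{bad} is unaffected. The residuals in Steps 2 and 3 grow by at most $e^{-\alpha N}$, which is negligible compared with $e^{-aN}$ and $\varepsilon$.

(b) Let $s$ be the right side of \eqref{cap}, rounded up. We may assume $s<N$, since otherwise \eqref{cap} is trivial for large $N$. If $V$ is replaced by $V_s$, every velocity with respect to $\chi_j$, $j>s$, equals $\pm1$. Lemma~\ref{lem:vel}(b) and \eqref{trunc} give
\begin{equation*}
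\Ex\sum_n\sum_{j>s}\big(1-|\langle\psi_n|\bar\tau_j|\psi_n\rangle|\big)\le CN16^Ne^{-3N}.
\end{equation*}
With high probability, each l-bit $\bar\tau_j$ with $j>s$ thus has exponentially small Shannon entropy in every eigenstate. Hence $S_n\le s\ln2+o(1)$, which implies \eqref{cap} for large $N$.
\end{proof}

For example, take $\mu=\alpha+2$ and $a=\alpha-1$. Theorem~\ref{thm:volume} gives exponentially many states with $S_n\ge0.48N$, and this lower bound approaches the maximum $N\ln2$ as $\alpha$ grows. Such states survive for $\delta_p\le e^{-\alpha N}/N$. None remain for $\delta_p\ge e^{-3N}$, where \eqref{cap} is at most $0.45N$.

\textit{Conclusion}---A generic rainbow chain with strongly localized halves has a band of volume-law eigenstates in an area-law background, with mobility edges at the energies \eqref{edge}. The band has zero width in energy density, so it does not conflict with the arguments against mobility edges of Ref.~\cite{Bubbles}. It also holds only a small minority of the volume-law states. Bell pairs near the center can be protected by a mirror-symmetric buffer of l-bits, while the outer l-bits carry an extensive energy.

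Several questions remain. We have not proved the l-bit hypothesis for the uniform exchange couplings used in Ref.~\cite{Source}. For the strictly finite-range chain, we have neither removed the factor $\ln N$ nor proved the area law. That area law must depend on the interactions between l-bits, which our proof controls through the couplings $g_{ij}$. Finally, we have not shown that the typical entropy changes at a single exponent within the interval $[a_-,a_+]$.

\end{document}
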